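\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\renewcommand{\a}{\alpha}
\newcommand{\z}{\zeta}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The guaranteed saving in sequential testing\\ for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wald's sequential probability ratio test is said to need about half as many observations as the best test with a fixed sample size. We prove a version of this statement for every pair of distributions and all error probabilities. If given errors can be achieved with $n$ observations, then the two expected sample sizes of Wald's test with exact boundaries for these errors add up to at most $n+\Gamma$, where $\Gamma$ depends only on the pair. When the errors add up to $\gamma$, the largest value of this sum over all pairs is $n+(1-\gamma)/(1-\gamma^{1/n})$, up to an additive term of at most $4n\gamma$. For large $n$ and small errors the guaranteed saving, averaged over the two hypotheses, therefore approaches one half, and no more can be guaranteed. The proof uses samples that switch from one hypothesis to the other, together with Spitzer's identity.
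\end{abstract}

\section{Introduction}
Let $\z_1,\z_2,\ldots$ be independent observations with a common density, which is $f_0$ under hypothesis $H_0$ and $f_1$ under hypothesis $H_1$. Wald's test~\cite{wald} with boundaries $a<0<b$ follows the random walk
\[
\Lambda_k=\sum_{i=1}^k\log\frac{f_0(\z_i)}{f_1(\z_i)}
\qquad\text{up to the time}\qquad
N=\inf\{k\geq0:\Lambda_k\notin(a,b)\},
\]
and decides for $H_0$ if $\Lambda_N\geq b$ and for $H_1$ otherwise. Write $\a_i$ for the probability of rejecting $H_i$ when it is true. The boundaries are called exact if $\a_0$ and $\a_1$ equal prescribed values. In that case no test respecting these values has a smaller $\e_0N$ or a smaller $\e_1N$, see~\cite{ww}.

Optimality alone does not say how much is gained. The natural benchmark is the number $n$ of observations that a non-sequential test needs for the same errors. Wald~\cite{wald} made this comparison for normal means and found savings of about one half. Doerks, Ekstr\"om and Wang~\cite{dew} recently showed that for the drift of a Brownian motion and equal errors the saving always lies between $36\%$ and $75\%$. For other models one must first compute the exact boundaries and the expected sample sizes. This is possible for exponential densities~\cite{tva} and, through scale matrices, for a phase-type density against its exponential tilt, as shown by Albrecher, Asadi and Ivanovs~\cite{aai}. In general it is a hard problem.

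The general results known to us are of two kinds. The first kind is asymptotic: the pair $(f_0,f_1)$ is held fixed and the errors tend to zero, see~\cite{berk}. Under moment conditions, Wald's approximations and the convexity of the curve of error exponents~\cite{blahut} then give $\e_0N+\e_1N\leq(1+o(1))n$. The $o(1)$ obtained in this way depends on the pair, so nothing follows for given errors. The second kind is uniform over pairs but determines sample sizes only up to constant factors~\cite{pjl}, which is too coarse to detect a saving.

We show that no computation of boundaries is needed. Let $\gamma_k$ be the smallest sum of the two errors that can be achieved with $k$ observations. For every pair of distributions and all errors, Wald's test with exact boundaries satisfies
\begin{equation}\label{eq:intro1}
\e_0N+\e_1N\leq n+\Gamma,\qquad \Gamma=\sum_{k\geq0}\gamma_k<\infty .
\end{equation}
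The constant $\Gamma$ depends neither on $n$ nor on the errors, and no moment condition is required. From~\eqref{eq:intro1} we derive a bound in which the distributions do not appear at all. With $\gamma=\a_0+\a_1$,
\begin{equation}\label{eq:intro2}
\e_0N+\e_1N\leq n+\frac{1-\gamma}{1-\gamma^{1/n}}+4n\gamma
\leq 1+n\Big(1+\frac1{\log(1/\gamma)}+4\gamma\Big).
\end{equation}
For every $n$ and $\gamma$, Bernoulli distributions come arbitrarily close to the middle expression without its last term. So~\eqref{eq:intro2} identifies the worst case over all testing problems up to $4n\gamma$. It is necessary to add the two expected sample sizes, since the saving under a hypothesis named in advance can be arbitrarily small. Our results concern the two hypotheses only. At intermediate distributions Wald's test can be slower than the fixed-sample test~\cite{bechhofer}.

In Section~\ref{sec:hybrid} we introduce hybrid samples, which follow $f_1$ at first and $f_0$ afterwards, and the upper envelope of their densities. The mass of this envelope is found in Section~\ref{sec:max}. Section~\ref{sec:main} shows that any fixed-sample test cuts the envelope into two parts, which bound the two expected sample sizes, and this proves~\eqref{eq:intro1}. Section~\ref{sec:worst} treats the worst pair of distributions. Unequal weights and continuous time are discussed in Section~\ref{sec:weights}, and Section~\ref{sec:num} gives numerical values.

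\section{Wald's test and hybrid samples}\label{sec:hybrid}
Let $f_0$ and $f_1$ be densities of two different distributions with respect to a $\sigma$-finite measure on an arbitrary sample space. We assume that they are positive on the same set; Remark~\ref{rem:support} removes this assumption.

Tests may be randomized and may stop before the first observation. For $\a_0,\a_1>0$ let $m_i=m_i(\a_0,\a_1)$ be the infimum of $\e_iN$ over all tests whose errors are at most $\a_0$ and $\a_1$ and whose two expected sample sizes are finite. The Wald--Wolfowitz theorem~\cite{ww,bw} states that if Wald's test with boundaries $a<0<b$ has errors $\a_0$ and $\a_1$, then
\begin{equation}\label{eq:ww}
\e_0N=m_0(\a_0,\a_1),\qquad \e_1N=m_1(\a_0,\a_1).
\end{equation}
We formulate our results for $m_0$ and $m_1$. They then apply to Wald's test whenever exact boundaries exist, and they remain valid otherwise (see~\cite{wijsman} for the existence question).

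A fixed-sample test is a measurable function $\varphi(x_1,\ldots,x_n)\in[0,1]$, the probability of rejecting $H_0$. A pair $(\a_0,\a_1)$ with $\a_0+\a_1<1$ is called \emph{attainable with $n$ observations} if some such $\varphi$ has errors at most $\a_0$ and $\a_1$. By the common support, both errors of this $\varphi$ are positive.

Put $R_k=e^{-\Lambda_k}$ and $M_k=\max_{0\leq j\leq k}R_j$. The smallest sum of errors with $k$ observations is
\[
\gamma_k=\int\min(f_0^{\otimes k},f_1^{\otimes k})=\e_0\min(1,R_k).
\]
This sequence is non-increasing, starts at $\gamma_0=1$, and satisfies
\begin{equation}\label{eq:chernoff}
\gamma_k\leq\beta^k,\qquad \beta=\inf_{0<s<1}\int f_0^sf_1^{1-s}<1,
\end{equation}
because $\min(x,y)\leq x^sy^{1-s}$. Hence the constants
\[
\Gamma=\sum_{k\geq0}\gamma_k,\qquad L=\exp\Big(-\sum_{k\geq1}\frac{\gamma_k}k\Big)
\]
are finite and positive. Neither changes when the hypotheses are interchanged. The number $L$ was introduced by Lorden~\cite{lorden} to correct boundaries for overshoot, see also~\cite{bt}.

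For $0\leq k\leq n$ consider the density
\[
h_k(x_1,\ldots,x_n)=\prod_{i\leq k}f_1(x_i)\prod_{i>k}f_0(x_i)
\]
of a \emph{hybrid sample}, and let $\bar h=\max_{0\leq k\leq n}h_k$. Since $h_k/h_0=R_k$, the mass of this envelope is
\[
w_n=\int\bar h=\e_0M_n .
\]

Interpolating between two product measures one coordinate at a time is a standard device, known in cryptography as the hybrid argument~\cite{gm}. It explains why $n$ should bound a \emph{sum} of two sample sizes. As $k$ runs from $0$ to $n$, the probability that $\varphi$ rejects $H_0$ under $h_k$ moves from $\a_0$ to $1-\a_1$. Suppose that it jumps from nearly $0$ to nearly $1$ at $k=r$. Then $r$ real observations, padded with simulated ones from $f_0$, suffice to reject a false $H_0$. Likewise $n+1-r$ real observations, padded with simulated ones from $f_1$, suffice to reject a false $H_1$. In general the transition is gradual, and a test that looks at every $k$ accumulates errors. Both difficulties disappear when the individual hybrids are replaced by their envelope.

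\section{The maximum of the likelihood ratio}\label{sec:max}
We need two facts about the maxima of $R_k$ under $H_0$. Both follow from Spitzer's identity~\cite{spitzer}: for any random walk $S_k$ with $S_0=0$ and $\bar S_n=\max_{0\leq k\leq n}S_k$,
\begin{equation}\label{eq:spitzer}
\sum_{n\geq0}z^n\,\e e^{\mathrm it\bar S_n}=\exp\Big(\sum_{k\geq1}\frac{z^k}k\,\e e^{\mathrm itS_k^+}\Big),\qquad |z|<1,\quad t\in\mathbb R.
\end{equation}

\begin{prop}\label{prop:mass}
We have
\[
\e_0\Big(1-\sup_{k\geq1}R_k\Big)^+=L
\qquad\text{and}\qquad
w_n\leq L(n+\Gamma)\quad\text{for all }n\geq0.
\]
\end{prop}

\begin{proof}
Take $S_k=\log R_k$ under $\p_0$. Differentiating~\eqref{eq:spitzer} in $z$ and comparing coefficients shows that $n$ times the law of $\bar S_n$ is the sum, over $k=1,\ldots,n$, of the convolutions of the laws of $S_k^+$ and $\bar S_{n-k}$. Integrate $e^x$ against these measures. Since $\e_0\max(1,R_k)=2-\gamma_k$, we obtain $nw_n=\sum_{k=1}^n(2-\gamma_k)w_{n-k}$. As $w_0=1$ and $w_n\leq n+1$, this recursion gives
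\[
\sum_{n\geq0}w_nz^n=\frac{G(z)}{(1-z)^2},\qquad G(z)=\exp\Big(-\sum_{k\geq1}\frac{\gamma_k}kz^k\Big),\qquad |z|<1 .
\]
By~\eqref{eq:chernoff}, $G$ is analytic near $1$, with $G(1)=L$ and $G'(1)=-L(\Gamma-1)$.

Let $d_0=1$ and $d_n=w_n-w_{n-1}$ for $n\geq1$. The variable $\max_{1\leq k\leq n}R_k$ is the product of $R_1$ and an independent copy of $M_{n-1}$, so its mean is $w_{n-1}$. Therefore
\[
d_n=\e_0\Big(1-\max_{1\leq k\leq n}R_k\Big)^+,\qquad n\geq1 .
\]
Thus $d_n$ decreases to $\e_0(1-\sup_{k\geq1}R_k)^+$. Since $(1-z)\sum_nd_nz^n=G(z)$, Abel's theorem identifies the limit as $L$. By monotone convergence,
\[
\sum_{n\geq0}(d_n-L)=\lim_{z\uparrow1}\frac{G(z)-G(1)}{1-z}=L(\Gamma-1).
\]
All terms of this series are non-negative, so
\[
w_n=L(n+1)+\sum_{k=0}^n(d_k-L)\leq L(n+\Gamma).\qedhere
\]
\end{proof}

\section{Bounding the number of observations}\label{sec:main}
We now convert a fixed-sample test into a sequential one. The cost of sampling will be written as a telescoping sum of future maxima of the likelihood ratio. Representations by maxima are familiar in optimal stopping, see~\cite{dlt,bank}. Here the representation allows a path-by-path comparison with $\varphi$.

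\begin{prop}\label{prop:split}
Let $\varphi$ be a test on $n$ observations with errors $\a_0,\a_1\in(0,1)$. Then
\begin{equation}\label{eq:split}
m_1(\a_0,\a_1)\leq\frac1L\int(1-\varphi)\,\bar h,\qquad
m_0(\a_0,\a_1)\leq\frac1L\int\varphi\,\bar h .
\end{equation}
\end{prop}

\begin{proof}
We begin with the first inequality. Draw all randomization variables at time $0$, and let $\mathcal F_k$ be generated by them and by $\z_1,\ldots,\z_k$. Let $D$ be the $\mathcal F_n$-measurable decision of $\varphi$, where $D=1$ means that $H_0$ is rejected and $D=0$ that it is accepted. Put
\[
U_k=\sup_{j\geq k}R_j,\qquad U_\infty=0,\qquad Y=M_n\1{D=0}+U_0\1{D=1}.
\]
Under $\p_0$ we have $R_k\to0$ almost surely. Hence $U_k$ is finite, the supremum is attained, and $U_k\downarrow0$. Choose $A\geq1$ with
\[
\p_0(Y>A)\leq\a_0\leq\p_0(Y\geq A).
\]

\emph{The test.} A coin tossed at time $0$ decides whether $T$ is the first $k\geq0$ with $R_k\geq A$ or the first $k\geq0$ with $R_k>A$. If $T>n$ and $D=0$, stop at $N=n$ and accept $H_0$. In all other cases put $N=T$, and reject $H_0$ if $T<\infty$.

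Up to a $\p_0$-null set, the rejection event $B$ is $\{Y\geq A\}$ or $\{Y>A\}$, according to the coin. We can therefore choose the bias of the coin so that $\p_0(B)=\a_0$. The test accepts $H_0$ only if $D=0$, so it does so with $\p_1$-probability at most $\a_1$.

\emph{Its expected sample size.} We have
\[
U_k-U_{k+1}=R_k\Big(1-\sup_{j>k}R_j/R_k\Big)^+,
\]
and the second factor is independent of $\mathcal F_k$. Proposition~\ref{prop:mass} gives $\e_0(U_k-U_{k+1}\mid\mathcal F_k)=LR_k$. Consequently
\begin{equation}\label{eq:telescope}
\begin{aligned}
L\,\e_1N&=L\sum_{k\geq0}\e_0(R_k;N>k)\\
&=\sum_{k\geq0}\e_0(U_k-U_{k+1};N>k)=\e_0(U_0-U_N).
\end{aligned}
\end{equation}
There are three cases.
\begin{itemize}
\item On $B$ the value $R_N$ exceeds all earlier values, so $U_0-U_N=0$.
\item On $B^c\cap\{D=1\}$ we have $N=\infty$, so $U_0-U_N=U_0=Y$.
\item On $B^c\cap\{D=0\}$ we have $N=n$, so $U_0-U_N\leq M_n=Y$.
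\end{itemize}
Hence $L\,\e_1N\leq\e_0(Y;B^c)$. Now $Y\geq A$ on $B$ and $Y\leq A$ on $B^c$, which implies
\[
(Y-A)\mathbf 1_{B^c}=\min(Y-A,0)\leq(Y-A)\1{D=0}.
\]
The events $B^c$ and $\{D=0\}$ have the same $\p_0$-probability $1-\a_0$. Taking expectations, we arrive at
\[
L\,\e_1N\leq\e_0(Y;D=0)=\e_0(M_n;D=0)=\int(1-\varphi)\,\bar h .
\]

\emph{Termination under $H_0$.} So far the test may run forever under $\p_0$. Truncate it at a time $K>n$, accepting $H_0$ if no decision has been reached. This increases neither the sample size nor the first error, and it adds at most $\varepsilon=\p_1(N>K)$ to the second error. Since $\e_1N<\infty$, we have $\varepsilon\to0$ as $K\to\infty$. By~\eqref{eq:chernoff}, some fixed-sample test, of size $n'$ say, has errors at most $\a_0/2$ and $\a_1/2$. Use that test with probability $\delta=2\varepsilon/\a_1$ and the truncated test otherwise. The mixture has a bounded sample size, errors at most $\a_0$ and $\a_1$, and an expected sample size under $H_1$ of at most $\e_1N+\delta n'$. Letting $K\to\infty$ proves the first inequality.

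For the second inequality, interchange the hypotheses and apply the first one to the test $\varphi(x_n,\ldots,x_1)$, which has the same errors as $\varphi$. The constant $L$ stays the same, and the envelope becomes $\bar h(x_n,\ldots,x_1)$. Reversing the order of the integration variables gives the claim.
\end{proof}

The two integrals in~\eqref{eq:split} add up to $w_n$, whatever $\varphi$ is. Since $m_0$ and $m_1$ are non-increasing in the errors, Propositions~\ref{prop:mass} and~\ref{prop:split}, together with~\eqref{eq:chernoff}, yield our main result.

\begin{theorem}\label{thm:main}
Let $(\a_0,\a_1)$ be attainable with $n$ observations. Then
\begin{equation}\label{eq:main}
m_0(\a_0,\a_1)+m_1(\a_0,\a_1)\leq n+\Gamma\leq n+\frac1{1-\beta}.
\end{equation}
In particular, if Wald's test has errors $\a_0$ and $\a_1$, then every fixed-sample test with no larger errors uses at least $\e_0N+\e_1N-\Gamma$ observations.
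\end{theorem}

The constants in~\eqref{eq:main} cannot be improved.

\begin{example}\label{ex:bern}
Take observations in $\{0,1\}$ with $f_0(1)=\varepsilon$ and $f_1(0)=q\in(0,1)$. The test that rejects $H_0$ if a $1$ occurs among $n$ observations has errors $\a_0=1-(1-\varepsilon)^n$ and $\a_1=q^n$. Stopping at the first $1$ leaves these errors unchanged. For small $\varepsilon$ the resulting rule is Wald's test with $a=-1$ and $b=n\log((1-\varepsilon)/q)$. By~\eqref{eq:ww},
\begin{equation}\label{eq:bern}
m_0+m_1=\sum_{k=0}^{n-1}(1-\varepsilon)^k+\sum_{k=0}^{n-1}q^k\;\longrightarrow\; n+\frac{1-q^n}{1-q}\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}
At the same time $\beta\to q$. Letting $n\to\infty$ afterwards, we see that $\Gamma$ cannot be multiplied by a constant smaller than $1$ in~\eqref{eq:main}, and that $1/(1-\beta)$ cannot be replaced by a smaller continuous function of $\beta$.
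\end{example}

\section{The worst pair of distributions}\label{sec:worst}
Next we remove the dependence on the pair. For $n\geq1$ and $\gamma\in(0,1)$ let $K(n,\gamma)$ be the supremum of $m_0+m_1$ over all pairs $(f_0,f_1)$ and all $(\a_0,\a_1)$ with $\a_0+\a_1=\gamma$ that are attainable with $n$ observations. For such a pair we know that $\gamma_n\leq\gamma$. The following proposition shows that this controls the first $n$ terms of $\Gamma$ in the best possible way. The individual terms need not obey the corresponding bound $\gamma_k\leq\gamma_n^{k/n}$.

\begin{prop}\label{prop:sum}
For every pair of distributions and every $n\geq1$,
\[
\sum_{k=0}^{n-1}\gamma_k\leq\sum_{k=0}^{n-1}\gamma_n^{k/n}.
\]
\end{prop}

\begin{proof}
From $\min(xy,x'y')\geq\min(x,x')\min(y,y')$ we get $\gamma_{j+k}\geq\gamma_j\gamma_k$. So the sequence $c_k=-\log\gamma_k$ is subadditive. For $j\geq1$ define $\lambda_j$ by
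\[
c_1+\cdots+c_j=\lambda_j\,\frac{j(j+1)}2 .
\]
Summing $c_{j+1}\leq c_k+c_{j+1-k}$ over $k=1,\ldots,j$ gives $c_{j+1}\leq(j+1)\lambda_j$, and this in turn gives $\lambda_{j+1}\leq\lambda_j$. Hence $c_n\leq n\lambda_{n-1}\leq n\lambda_j$ for $1\leq j<n$. In other words,
\[
\sum_{k=1}^j\Big(c_k-\frac kn\,c_n\Big)\geq0,\qquad 1\leq j<n .
\]
By convexity of the exponential function,
\[
\gamma_n^{k/n}-\gamma_k\geq\gamma_k\Big(c_k-\frac kn\,c_n\Big).
\]
The weights $\gamma_k$ are positive and non-increasing. Summation by parts therefore shows that the right-hand sides have a non-negative sum over $k=1,\ldots,n-1$.
\end{proof}

\begin{theorem}\label{thm:worst}
For all $n\geq1$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:worst}
n+\frac{1-\gamma}{1-\gamma^{1/n}}\;\leq\; K(n,\gamma)\;\leq\; n+\frac{1-\gamma}{1-\gamma^{1/n}}+4n\gamma .
\end{equation}
For $\gamma<1/4$ the upper bound also holds with $n\big((1-4\gamma)^{-1/2}-1\big)$ in place of $4n\gamma$.
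\end{theorem}

\begin{proof}
For the lower bound, use Example~\ref{ex:bern} with $q=(\gamma-\a_0)^{1/n}$ and let $\varepsilon\downarrow0$ in~\eqref{eq:bern}.

For the upper bound, suppose first that $\gamma<1/4$. By Proposition~\ref{prop:sum},
\[
\sum_{k=0}^{n-1}\gamma_k\leq\sum_{k=0}^{n-1}\gamma^{k/n}=\frac{1-\gamma}{1-\gamma^{1/n}} .
\]
To bound the remaining terms of $\Gamma$, apply the fixed-sample test to $2i-1$ disjoint blocks of $n$ observations and follow the majority. This errs only if $i$ of the blocks err, so
\[
\gamma_{(2i-1)n}\leq\binom{2i-1}i(\a_0^i+\a_1^i)\leq\frac12\binom{2i}i\gamma^i .
\]
Since $\gamma_k$ is non-increasing,
\[
\sum_{k\geq n}\gamma_k\leq2n\sum_{i\geq1}\gamma_{(2i-1)n}\leq n\sum_{i\geq1}\binom{2i}i\gamma^i=n\big((1-4\gamma)^{-1/2}-1\big).
\]
Together with Theorem~\ref{thm:main} this proves the last assertion.

The function $(1-4\gamma)^{-1/2}-1$ is convex, vanishes at $0$, and equals $\sqrt{7/3}-1<4/7$ at $\gamma=1/7$. It is thus at most $4\gamma$ on $(0,1/7]$, which proves~\eqref{eq:worst} in this range. For $\gamma>1/7$ we have
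\[
\sum_{k=0}^{n-1}\gamma^{k/n}\geq n\int_0^1\gamma^t\,\D t\geq\frac{6n}{7\log7}>\frac{3n}7
\qquad\text{and}\qquad 4n\gamma>\frac{4n}7 .
\]
The upper bound then exceeds $2n$, and $m_0+m_1\leq2n$ holds trivially.
\end{proof}

Comparing the sum with the integral in the other direction gives
\begin{equation}\label{eq:integral}
\frac{1-\gamma}{1-\gamma^{1/n}}\leq1+n\,\frac{1-\gamma}{\log(1/\gamma)},
\end{equation}
and~\eqref{eq:intro2} follows.

\begin{remark}\label{rem:support}
For positive $\a_0$ and $\a_1$, Theorems~\ref{thm:main} and~\ref{thm:worst} do not require a common support. Replace each observation, with probability $\varepsilon$, by an independent draw from $(f_0+f_1)/2$. The new pair has a common support, the errors $\a_i+n\varepsilon$ are attainable for it with $n$ observations, and every test for it is a randomized test for the original pair. Its constant $\Gamma$ converges to the original one as $\varepsilon\downarrow0$, by dominated convergence and~\eqref{eq:chernoff} with $s=1/2$. The excess $n\varepsilon$ in the errors is removed at a cost $O(\varepsilon)$ by mixing with an accurate fixed-sample test, as in the proof of Proposition~\ref{prop:split}.
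\end{remark}

\begin{remark}
We have not determined $K(n,\gamma)$ exactly, and we conjecture that it equals the lower bound in~\eqref{eq:worst}. By Proposition~\ref{prop:sum} this would follow if $\Gamma$ could be replaced by $\gamma_0+\cdots+\gamma_{n-1}$ in Theorem~\ref{thm:main}. We have no proof of that.
\end{remark}

\section{Unequal weights and continuous time}\label{sec:weights}
\subsection{Division of the saving between the hypotheses}
Suppose that some transformation of the sample space interchanges the two distributions and that $\a_0=\a_1$. Then $m_0=m_1$, and each is at most $(n+\Gamma)/2$. Without symmetry the total can be divided in any way.

To see this, let $I_i=\int f_i\log(f_i/f_{1-i})$ and
\[
\kappa(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}.
\]
For $\a_0+\a_1<1$ and finite $I_0,I_1$, Wald's lower bounds~\cite{wald} read
\begin{equation}\label{eq:lower}
m_0\geq\frac{\kappa(1-\a_0,\a_1)}{I_0},\qquad m_1\geq\frac{\kappa(1-\a_1,\a_0)}{I_1}.
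\end{equation}

\begin{prop}\label{prop:division}
Let $r$ and $s$ be positive integers with $r+s=n+1$. There are pairs of distributions and equal errors $\a_0=\a_1\to0$, attainable with $n$ observations, for which $m_0\to s$ and $m_1\to r$.
\end{prop}

\begin{proof}
Take observations in $\{0,1\}$ with $f_0(1)=\varepsilon^{1/r}$ and $f_1(0)=\varepsilon^{1/s}$, and reject $H_0$ if at least $r$ of the $n$ observations equal $1$. Both errors are at most $\a=2^n\varepsilon$. As $\varepsilon\downarrow0$,
\[
\kappa(1-\a,\a)\sim\log\frac1\varepsilon,\qquad I_0\sim\frac1s\log\frac1\varepsilon,\qquad I_1\sim\frac1r\log\frac1\varepsilon .
\]
By~\eqref{eq:lower}, $\liminf m_0\geq s$ and $\liminf m_1\geq r$. By Theorem~\ref{thm:worst}, $\limsup(m_0+m_1)\leq n+1$.
\end{proof}

If $H_0$ has prior probability $\pi$, the relevant cost is $\pi m_0+(1-\pi)m_1$. By~\eqref{eq:intro2} and Proposition~\ref{prop:division}, the worst ratio of this cost to $n$ tends to $\max(\pi,1-\pi)$ when the errors tend to zero and then $n\to\infty$. In this limit the guaranteed saving is exactly the prior probability of the less likely hypothesis.

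\begin{remark}
Theorem~\ref{thm:main} and~\eqref{eq:lower} also give a lower bound for fixed-sample tests:
\[
n\geq\frac{\kappa(1-\a_0,\a_1)}{I_0}+\frac{\kappa(1-\a_1,\a_0)}{I_1}-\Gamma .
\]
The usual data processing argument gives only the larger of the two fractions.
\end{remark}

\subsection{Continuous observation}
Let the observed process have stationary independent increments under both hypotheses. Suppose that a test based on the interval $[0,t]$ has errors at most $\a_0,\a_1>0$, where $\gamma=\a_0+\a_1<1$. The increment paths over consecutive intervals of length $t/n$ are independent and identically distributed, so Theorem~\ref{thm:worst} applies to them. Multiplying by $t/n$, using~\eqref{eq:integral} and letting $n\to\infty$, we find that the minimal expected durations satisfy
\[
m_0+m_1\leq t\Big(1+\frac{1-\gamma}{\log(1/\gamma)}+4\gamma\Big).
\]
This covers Brownian motion, Poisson processes and all other L\'evy processes.

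\section{Numerical illustrations}\label{sec:num}
Table~\ref{tab} lists the bounds of Theorem~\ref{thm:worst} on the worst ratio $K(n,\gamma)/(2n)$ as $n\to\infty$. The upper bound uses the last assertion of the theorem. For comparison, the table also gives the ratio for the drift of a Brownian motion with equal errors $\a=\gamma/2$. It equals $\kappa(1-\a,\a)/(2z_\a^2)$, where $z_\a$ is the upper $\a$-quantile of the standard normal distribution.

\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
$\gamma=\a_0+\a_1$ & $0.1$ & $0.02$ & $0.002$ & $2\cdot10^{-6}$\\ \hline
worst case, upper bound & $0.841$ & $0.647$ & $0.583$ & $0.539$\\
worst case, lower bound & $0.695$ & $0.625$ & $0.580$ & $0.538$\\
Brownian motion & $0.490$ & $0.416$ & $0.361$ & $0.306$
\end{tabular}
\caption{Average of the two expected sample sizes, divided by the fixed sample size}
\label{tab}
\end{table}

By~\eqref{eq:integral}, the upper bounds hold for every $n$ after adding half an observation. For instance, when both errors equal $0.01$, Wald's test with exact boundaries satisfies
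\[
\tfrac12(\e_0N+\e_1N)\leq0.647\,n+\tfrac12,
\]
whatever the two distributions are. The table also shows that the Brownian model, on which the rule of thumb is based, is well away from the worst case.

For a specific pair, Theorem~\ref{thm:main} can be applied directly. For two normal distributions with equal variances and means $\delta$ standard deviations apart, $\gamma_k=\p(|Z|>\delta\sqrt k/2)$ with $Z$ standard normal, and so $\Gamma\leq1+4/\delta^2$. For two Erlang distributions with two phases and ratio of rates $\rho$, which is the numerical example of~\cite{aai}, the choice $s=1/2$ in~\eqref{eq:chernoff} gives $\beta\leq4\rho/(1+\rho)^2$. Hence
\[
\e_0N+\e_1N\leq n+\Big(\frac{1+\rho}{1-\rho}\Big)^2 .
\]
For $\rho=1/2$, the two expected sample sizes together exceed the fixed sample size by at most nine observations, at all error levels.

\end{document}
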